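\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=2.25cm]{geometry}
\usepackage{hyperref}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\col}{col}

\title{A short proof that cubes of nearly harmonic sidelength perfectly pack a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d \geq 2$ and $\frac{1}{d} < t < \frac{1}{d-1}$. Extending a planar theorem of Tao, McClenagan showed that a cube of volume $\sum_{n \geq n_0} n^{-dt}$ admits a perfect packing by the $d$-dimensional cubes of sidelength $n^{-t}$, $n \geq n_0$, once $n_0$ is large enough. We give a short, self-contained proof. The cubes are placed in batches, each on an ordinary grid inside any empty dyadic cube of the right size, and one volume estimate shows that such a dyadic cube always exists.
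\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d \geq 2$. By a \textit{cube} we mean a closed cube in $\R^d$ with edges parallel to the coordinate axes. To \textit{pack} a family of cubes in a set $S$ is to translate them into $S$ so that no two share an interior point. The packing is \textit{perfect} if it covers $S$ up to a null set. When $S$ has finite volume, this happens exactly when the volumes of the cubes add up to that of $S$.

The subject goes back to two questions of Meir and Moser \cite{meir-moser}. The first concerns packing the rectangles $\frac{1}{n} \times \frac{1}{n+1}$, $n \geq 1$, in the unit square, and the second concerns packing the squares of sidelength $\frac{1}{n}$, $n \geq 2$, in a container of area $\frac{\pi^2}{6}-1$. One line of work allows the container a very small excess of area; see Paulhus \cite{paulhus} and the corrections in \cite{grzegorek}.

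Another line of work keeps the packing perfect but uses the sidelengths $n^{-t}$ with $t<1$. Following Chalcraft \cite{chalcraft} and W\"astlund \cite{wastlund}, Januszewski and Zielonka \cite{jz-squares} perfectly packed a rectangle with the whole sequence for $1/2 < t \leq 2/3$. Tao \cite{tao} reached every $1/2<t<1$ by discarding finitely many squares, and Sono \cite{sono} made this result effective and extended it to other sequences. At the endpoint $t=1$, Kislovskiy, Lerner and Senkevich \cite{slack} obtained conditional results, and a recent preprint of Jiang \cite{jiang} packs all sufficiently late tails of the Meir--Moser rectangles by a probabilistic construction.

In higher dimensions, work of Jo\'os \cite{joos} and of Januszewski and Zielonka \cite{jz-squares, jz-cubes} gives perfect packings of a box by the whole sequence for $1/d < t \leq 2^{d-1}/(d2^{d-1}-1)$. McClenagan \cite{mcclenagan} carried Tao's theorem over to every dimension. The purpose of this paper is to give a simpler proof of that result.

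\begin{theorem}[Tao for $d=2$, McClenagan for all $d$]\label{r-main}
Let $\frac{1}{d} < t < \frac{1}{d-1}$. For every $n_0$ that is large enough in terms of $d$ and $t$, a cube of volume $\sum_{n=n_0}^\infty n^{-dt}$ has a perfect packing by the cubes of sidelength $n^{-t}$, $n \geq n_0$.
\end{theorem}

The packing follows one rule, which depends on a large constant $M$. If the next cube has sidelength $s$, choose any empty dyadic subcube of the container with sidelength between $Ms$ and $2Ms$, draw in it the largest grid of mesh $s$ that fits, and drop the next cubes into the cells. If the rule ever failed, then every uncovered point would be close to one of the batches already placed, and would lie in the dyadic cube chosen for that batch. We show that such points have less volume than the cubes still waiting to be packed, which is impossible.

Two ingredients come from Tao \cite{tao}, and are also used in \cite{mcclenagan}: placing about $M^d$ cubes at a time, and using a small exponent $\delta$ to discount thin gaps. Comparing the remaining volume with the size of its boundary goes back to \cite{chalcraft, wastlund}. The proofs in \cite{tao, mcclenagan} maintain a partition of the empty space into boxes, together with an inductive bound on their weighted surface area. They also slide the cubes of each batch into an interlocking position, and the notion of snugness was introduced in \cite{mcclenagan} to analyse this position. We need none of these steps. The nesting of dyadic cubes takes the place of the partition, and we use the plain grid, which Tao considers in \cite[Section 3]{tao} and sets aside because its gaps have too much perimeter. These gaps are so thin that the exponent $\delta$ already makes them harmless. Thin gaps are also left open for later use in \cite{slack, jiang}, within different constructions.

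Section \ref{s-lemmas} fixes the parameters and records two elementary lemmas. Section \ref{s-reductions} derives Theorem \ref{r-main} from an estimate for a single batch, Proposition \ref{r-batch}, and Section \ref{s-pack} proves that estimate. No outside results are used.

\section{Preliminary Lemmas and Notation}\label{s-lemmas}

Fix $\frac{1}{d} < t < \frac{1}{d-1}$, so that $t<1$ and $0<dt-1<1$. Write
\[
s_n := n^{-t}, \qquad V_n := \sum_{j=n}^\infty s_j^d, \qquad \delta := \frac{1-(d-1)t}{1+t}.
\]
Then $0<\delta<1$, and $\delta$ has been chosen so that
\begin{equation}\label{e-delta}
s_n^{d-1+\delta} = n^{\delta-1}.
\end{equation}
We prove Theorem \ref{r-main} for any integers $M \geq 1$ and $n_0$ with
\begin{equation}\label{e-parameters}
M^\delta > \frac{2^{d+2}d}{\delta}, \qquad n_0 \geq (2M)^{d+d/\delta}.
\end{equation}

\begin{lemma}\label{r-sequence}
For all $n, m \geq 1$, we have $V_n \geq n^{1-dt}$ and $s_n - s_{n+m} \leq m s_n/n$.
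\end{lemma}

\begin{proof}
We have $V_n \geq \int_n^\infty x^{-dt}\,dx = \frac{n^{1-dt}}{dt-1}$ and $s_n - s_{n+m} = \int_n^{n+m} t x^{-t-1}\,dx \leq tm\, n^{-t-1}$.
\end{proof}

All distances are taken in the maximum norm. For a compact set $A$ and $r>0$, the \textit{$r$-collar} of $A$ is
\[
\col_r(A) := \{x \in \R^d : 0 < \dist(x,A) \leq r\}.
\]

\begin{lemma}\label{r-collar}
If $A$ and $Q$ are cubes and $Q$ has sidelength $\ell$, then $\vol(Q \cap \col_r(A)) \leq 2d\, r\, \ell^{d-1}$.
\end{lemma}

\begin{proof}
Write $A = \prod_i [a_i,b_i]$. Each point of the collar has some coordinate $x_i$ in $[a_i-r,a_i]$ or in $[b_i,b_i+r]$. Each of these $2d$ slabs meets $Q$ in volume at most $r\ell^{d-1}$.
\end{proof}

The \textit{dyadic cubes} of a cube $S$ are $S$ itself and the cubes obtained from it by repeated subdivision into $2^d$ equal parts. Those of any one sidelength cover $S$. They are \textit{nested}: if the interior of a dyadic cube $D$ meets a dyadic cube $Q$ of equal or greater sidelength, then $D \subset Q$.

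\section{Initial Reductions}\label{s-reductions}

The following proposition packs one batch so that little of the unused space lies near it.

\begin{prop}\label{r-batch}
Let $n \geq n_0$, and let $Q$ be a cube whose sidelength lies in $[Ms_n, 2Ms_n)$. For some $m \geq M^d$, the cubes of sidelengths $s_n, \dots, s_{n+m-1}$ can be packed in $Q$ so that their union $P$ satisfies
\[
\vol\big(Q \cap \col_\lambda(P)\big) \leq 4d\,(2M)^{d-1} \lambda^{1-\delta} n^{\delta-1} \qquad \text{for every } \lambda>0.
\]
\end{prop}

We postpone its proof to Section \ref{s-pack} and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{r-main}]
Let $S$ be a cube of volume $V_{n_0}$. By Lemma \ref{r-sequence}, its sidelength is at least $n_0^{1/d} s_{n_0} \geq M s_{n_0}$. For $n \geq n_0$, let $\ell_n$ be the smallest sidelength of a dyadic cube of $S$ that is at least $Ms_n$. Then $Ms_n \leq \ell_n < 2Ms_n$, and $\ell_n$ is nonincreasing in $n$.

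We pack in rounds $i=0,1,2,\dots$. Let $n_i$ be the first index not yet used at the start of round $i$. Choose any dyadic cube $Q_i$ of sidelength $\ell_{n_i}$ whose interior misses all the cubes placed so far; it may lie inside an earlier $Q_j$. Pack the next batch in $Q_i$ by Proposition \ref{r-batch}, and call the union of this batch $P_i$. If $Q_i$ can always be chosen, then every cube is eventually placed, and the packing is perfect because the volumes add up to $\vol(S)$.

Suppose instead that no choice is possible in round $r$, and put $N := n_r$ and $\lambda := \ell_N$. Let $x \in S$ be a point not yet covered, and let $D$ be a dyadic cube of sidelength $\lambda$ containing $x$. Since $D$ cannot be chosen, its interior meets some $P_i \subset Q_i$ with $i<r$. Since $\lambda \leq \ell_{n_i}$, nesting gives $D \subset Q_i$. Thus $x \in Q_i \cap \col_\lambda(P_i)$. The uncovered points have total volume $V_N$, so Proposition \ref{r-batch} yields
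\begin{equation}\label{e-stuck}
V_N \leq 4d\,(2M)^{d-1} \lambda^{1-\delta} \sum_{i<r} n_i^{\delta-1}.
\end{equation}
As $n_0 \geq M^d$ and $n_{i+1}-n_i \geq M^d$, the intervals $(n_i-M^d, n_i]$ are disjoint subsets of $(0,N]$. The function $u^{\delta-1}$ is decreasing, so
\[
M^d \sum_{i<r} n_i^{\delta-1} \leq \int_0^N u^{\delta-1}\,du = \frac{N^\delta}{\delta}.
\]
Insert this and $\lambda < 2MN^{-t}$ into \eqref{e-stuck}, and note that $\delta - t(1-\delta) = 1-dt$. By \eqref{e-parameters},
\begin{equation}\label{e-contradiction}
V_N \leq \frac{4d\,(2M)^{d-\delta}}{\delta M^d}\, N^{1-dt} \leq \frac{2^{d+2}d}{\delta M^\delta}\, N^{1-dt} < N^{1-dt}.
\end{equation}
This contradicts Lemma \ref{r-sequence}.
\end{proof}

\section{Efficient Grid-Packing Algorithm}\label{s-pack}

\begin{proof}[Proof of Proposition \ref{r-batch}]
Write $s := s_n$ and take $Q = [0,\ell]^d$. Put $k := \lfloor \ell/s \rfloor$ and $m := k^d$, so that $M^d \leq m \leq (2M)^d$. Divide the cube $G := [0,ks]^d$ into $m$ cells of sidelength $s$. Place the cubes of sidelengths $s_n, \dots, s_{n+m-1}$ in these cells, one to a cell, in any position.

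Every point of $Q$ is within distance $s$ of $G$. By Lemma \ref{r-sequence}, each of the $m$ cubes has sidelength at least $s-h$, where $h := ms/n$, so every point of $G$ is within distance $h$ of $P$. Now let $x \in Q \cap \col_\lambda(P)$.
\begin{itemize}
\item If $x \notin G$, then $x$ lies in the $\min(\lambda,s)$-collar of $G$, because $P \subset G$.
\item If $x \in G$, then $x$ lies in the $\min(\lambda,h)$-collar of the nearest of the $m$ cubes.
\end{itemize}
Applying Lemma \ref{r-collar} to these $m+1$ collars and using $\min(a,b) \leq a^{1-\delta}b^\delta$, we obtain
\[
\vol\big(Q \cap \col_\lambda(P)\big)
\leq 2d\,\ell^{d-1}\big(\min(\lambda,s) + m \min(\lambda,h)\big)
\leq 2d\,\ell^{d-1} \lambda^{1-\delta} s^\delta \Big(1 + \frac{m^{1+\delta}}{n^\delta}\Big).
\]
The last factor is at most $2$, since $n \geq (2M)^{d+d/\delta} \geq m^{1+1/\delta}$. Finally, $\ell^{d-1}s^\delta \leq (2M)^{d-1} n^{\delta-1}$ by \eqref{e-delta}, which gives the stated bound.
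\end{proof}

This completes the proof of Theorem \ref{r-main}. We end by noting that the shape of the container plays almost no role.

\begin{remark}
Let $K \subset \R^d$ be any convex body, such as a ball. Theorem \ref{r-main} also holds for the dilate $S$ of $K$ with volume $V_{n_0}$, if $n_0$ is large enough in terms of $K$, $d$ and $t$. Translate $S$ so that it contains $[-\rho,\rho]^d$, where $\rho = cV_{n_0}^{1/d}$ and $c>0$ depends only on $K$. Let $\ell_n$ be the power of $2$ in $[Ms_n,2Ms_n)$, and choose each $Q_i$ among the standard dyadic cubes of $\R^d$ that lie in $S$.

The only change in the proof is that the cube $D$ containing $x$ may fail to lie in $S$. If $\lambda \leq \rho$, convexity shows that this cannot happen for $x \in (1-\lambda/\rho)S$. Hence the exceptional points have volume at most $d\lambda V_{n_0}/\rho$, a bound which is trivial if $\lambda>\rho$. Since $V_{n_0} = O(n_0^{1-dt})$ and $n_0 \leq N$, this volume is
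\[
O\big(MN^{-t}\, n_0^{1-(d-1)t-1/d}\big) = O\big(M n_0^{-1/d} N^{1-dt}\big),
\]
with constants depending only on $K$, $d$ and $t$. For large $n_0$, adding this term preserves the strict inequality in \eqref{e-contradiction}.
\end{remark}

\end{document}
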